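\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\D{{\cal D}}
\def\U{{\cal U}}
\def\E{{\cal E}}
\def\db{\bar{\partial}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Dirac spectra of closed surfaces:\\
conformal invariance and a Torelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we determine for which closed surfaces the Floquet spectrum
of the Weierstrass representation is a conformal invariant. For tori it
is one, in all space forms of all dimensions. For a surface of genus
$g\geq 2$ in $\R^3$ it never is. The reason is that the spectrum then
contains too much information: for $g\geq 3$ it determines the Dirac
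operator itself.

A closed oriented surface $M$ in $\R^3$ or $S^3$, with the metric
$e^{2\alpha}dzd\bar z$ and the mean curvature $H$, carries the operator
\begin{equation}
\D=\begin{pmatrix}0&\partial\\-\db&0\end{pmatrix}+
\begin{pmatrix}U&0\\0&\bar U\end{pmatrix},
\label{dirac}
\end{equation}
where $U=\frac12He^\alpha$ in $\R^3$ and $U=\frac12(H-i)e^\alpha$ in
$S^3$. The spectrum of the surface is the set of characters
$\mu:H_1(M)\to\C^*$ which occur as multipliers of nonzero solutions of
$\D\psi=0$ on the universal covering.

This notion is due to Taimanov. In \cite{T00} he proved that the spectrum
of an isothermic torus in $\R^3$ is invariant under M\"obius
transformations, and conjectured that a torus in $S^3$ and its
stereographic projection have equal spectra. The invariance for all tori
was obtained by Grinevich and Schmidt \cite{GS} in $\R^3$ and by Grinevich
and Taimanov \cite{GT} in $\R^4$, which includes the case of
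$S^3\subset\R^4$. Other proofs use the Moutard transformation
\cite{T15,MT} or quaternionic holomorphic geometry \cite{BLPP}. The
spectra of surfaces of higher genus were considered by Taimanov in
\cite{T24}, where he suggested that they should contain information on the
Willmore functional.

Our main result is a Torelli theorem for these spectra
(Theorem \ref{torelli}). It holds for all smooth complex potentials, and
for surfaces in $\R^3$ it says that

\medskip
{\sl the spectrum of a closed surface of genus $g\geq3$ determines its
conformal structure, its spin structure and, up to a sign, its potential
$U$.}
\medskip

\noindent
For $g=2$ we do not recover the potential itself. We recover the conformal
and spin structures and, at every point, the unordered pair formed by
$|U|^2$ and its image under the hyperelliptic involution. Thus the
spectrum determines the value of the Willmore functional for all $g\geq2$.

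The question of conformal invariance has the following answer
(Theorems \ref{tori} and \ref{higher}):

\medskip
{\sl M\"obius equivalent tori in Euclidean, spherical, or hyperbolic
spaces of any dimension $n\geq3$ have the same spectrum;}

\smallskip
{\sl the spectrum of any closed surface of genus $g\geq2$ in $\R^3$ is
changed by every inversion whose center lies outside a finite set. If the
surface is not hyperelliptic, then its spectrum is preserved only by
similarities.}
\medskip

The second statement contradicts the last assertion of Theorem 5 in
\cite{T24}, according to which the multipliers are conformally invariant
in every genus. That assertion is supported there by a reference to the
proof for tori. In 5.1 we point out the step of this proof which is not
available for $g\geq2$.

The proof of the Torelli theorem joins two known ideas. The first is that
at large multipliers a Floquet spectrum approaches the spectrum of the zero
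potential, with double points opened into small handles. It goes back to
Krichever \cite{Kr}, and for Dirac operators on tori it was worked out by
Schmidt \cite{Sch} and by Bohle, Pedit, and Pinkall \cite{BPP}. The second
is Bukhgeim's method \cite{Bu} of recovering a potential from boundary data
by stationary phase at a critical point of a holomorphic function, which
was carried over to bordered Riemann surfaces by Guillarmou and Tzou
\cite{GuT}. On a torus the sizes of the handles are governed by the Fourier
coefficients of $U$. For $g\geq2$ these become oscillatory integrals with
critical points at the zeros of a holomorphic differential, and we show
that the handles then record the values of $U$ at these zeros. For a
different problem, the ground states of magnetic Laplacians, the classical
Torelli theorem was used to recover the conformal class by Colbois,
Provenzano, and Savo \cite{CPS}.

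The plan of the text is the following.

Section 2 presents the Weierstrass representation in a matrix form which
makes sense in any codimension.

Section 3 describes the spectrum at large multipliers.

Section 4 contains the Torelli theorem.

Section 5 treats M\"obius transformations, first for tori and then for
surfaces of higher genus.

\section{The Weierstrass representation}

\subsection{Dirac operators and their spectra}

Throughout, $M$ is a closed connected Riemann surface of genus $g\geq1$,
$K$ is its canonical bundle, $z=x+iy$ is a local parameter, and all data
are $C^\infty$. For a section $v$ of $K\bar K$ we write
$\int v=\int_Mv\,dx\,dy$.

Let $E$ be a holomorphic line bundle over $M$, let $E^\vee=KE^{-1}$, and
let $U$ be a section of $E^\vee\bar E$. Then (\ref{dirac}) defines an
operator on sections $\psi=(\psi_1,\psi_2)^\top$ of $E\oplus\bar E$, and
$|U|^2$ is a section of $K\bar K$. We call $(M,E,U)$ a {\it triple} and
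$(M,E^\vee,\bar U)$ the {\it dual} triple.

An isomorphism of triples is a biholomorphic map, covered by a holomorphic
isomorphism of line bundles, which takes one potential to the other.
Multiplication by a suitable constant in $E$ gives an isomorphism between
$(M,E,U)$ and $(M,E,cU)$ for any constant $c$ with $|c|=1$.

A function, section, or form $\psi$ on the universal covering of $M$ has
the {\it multiplier} $\mu\in{\rm Hom}(H_1(M),\C^*)$ if
$\gamma^*\psi=\mu(\gamma)\psi$ for all deck transformations $\gamma$.

\begin{definition}
The spectrum of a triple is the set of multipliers of nonzero solutions of
$\D\psi=0$. Two triples are isospectral if their spectra are identified by
an isomorphism of the groups $H_1$ which preserves the intersection form.
\end{definition}

\subsection{Surfaces as matrix functions}

Given a map $h$ from $M$ to complex $N\times N$ matrices, denote by
${\cal F}_\mu(h)$ the space of $\C^N$-valued functions $u$ with the
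multiplier $\mu$ which satisfy
\begin{equation}
dh\wedge du=0.
\label{wedge}
\end{equation}

\begin{definition}
The spectrum of $h$ is the set of all $\mu$ with ${\cal F}_\mu(h)\neq0$.
\end{definition}

Since constants solve (\ref{wedge}), the spectrum always contains $\mu=1$.

Fix $N\times N$ matrices $e_1,\dots,e_n$ with
$e_je_k+e_ke_j=-2\delta_{jk}$. We identify $x\in\R^n$ with $\sum x^je_j$,
so that $x^2=-|x|^2$, and realize the sphere and the hyperbolic space as
$$
S^n=\{t+x:\ t^2+|x|^2=1\},\qquad
{\cal H}^n=\{it+x:\ t^2-|x|^2=1,\ t>0\},
$$
where $t\in\R$. This defines the spectrum of an immersed surface in any
space form. Nonzero tangent vectors are invertible matrices, and so the
equation (\ref{wedge}) is elliptic.

For $n=3$ we take
$$
e_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
e_2=\begin{pmatrix}0&-i\\-i&0\end{pmatrix},\quad
e_3=\begin{pmatrix}i&0\\0&-i\end{pmatrix}.
$$
Then $\R^3$ and $S^3=SU(2)$ lie in the algebra of quaternions $\HH=\R^4$,
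the real span of $1,e_1,e_2,e_3$, on which $|q|^2=\det q$. The next
proposition is the Weierstrass representation in $\R^4$ \cite{PP,Kon}. We
prove it in order to fix the normalizations.

\begin{proposition}
\label{weier}
A conformal immersion $h:M\to\HH$ defines a triple $(M,E,U)$ with the same
spectrum as $h$. If ${\bf H}$ is the mean curvature vector and
$e^{2\alpha}dzd\bar z$ is the metric, then $2|U|=|{\bf H}|e^\alpha$. The
normal bundle is trivial if and only if $\deg E=g-1$.
\end{proposition}

{\sl Proof.} By conformality $\det h_z=0$, so $h_z$ has rank one. Put
$E=\C^2/\ker h_z$ and write the projection $\C^2\to E$ as a row
$r=(\psi_1,-\bar\psi_2)$. Then $h_z=\varphi r$, where $\varphi$ is a column
of sections of $E^\vee$. Let $r'=(\psi_2,\bar\psi_1)$. In a local frame of
$E$, let $\Psi$ be the quaternion with the rows $r,r'$ and let $\Phi$ be
the quaternion with the first column $\varphi$. Both are invertible, and
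\begin{equation}
dh=\Phi\begin{pmatrix}dz&0\\0&d\bar z\end{pmatrix}\Psi,
\label{dh}
\end{equation}
because the two sides are $\HH$-valued and have the same $(1,0)$-part.

The rows $r$ and $r'$ are linearly independent. Hence there is exactly one
pair, consisting of a holomorphic structure on $E$ and a potential $U$, for
which $\db r=\bar Ur'$. Conjugation gives $\partial r'=-Ur$. Therefore
$$
\D(\Psi u)=\begin{pmatrix}r'u_z\\-ru_{\bar z}\end{pmatrix},\qquad
dh\wedge du=\Phi\begin{pmatrix}ru_{\bar z}\\-r'u_z\end{pmatrix}
dz\wedge d\bar z,
$$
and $u\mapsto\Psi u$ identifies the solutions of (\ref{wedge}) with those
of $\D\psi=0$, preserving multipliers.

In a holomorphic frame we have
$h_{z\bar z}=\varphi_{\bar z}r+\bar U\varphi r'$. So the quaternion
$h_{z\bar z}\Psi^{-1}$ has the second column $\bar U\varphi$, and
$|h_{z\bar z}|=|U||\Phi||\Psi|=|U|e^\alpha$. The formula for $|U|$ now
follows from $2h_{z\bar z}=e^{2\alpha}{\bf H}$.

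By (\ref{dh}), the normal vectors are the products $\Phi\nu\Psi$ with an
off-diagonal quaternion $\nu$. The upper right entry of $\nu$ lies in
$(E^\vee\bar E)^{-1}$, and this bundle has degree $2(\deg E-g+1)$. \qed

Let us compare this with \cite[2.2 and 6.1]{T00}. Put $\vartheta=dh$ for a
surface in $\R^3$ and $\vartheta=h^{-1}dh$ for a surface in $S^3$. The
generating spinor $\psi$ is defined there by requiring that the
$dz$-coefficient of $\vartheta$ have the components
$\frac i2(\bar\psi_2^2+\psi_1^2)$, $\frac12(\bar\psi_2^2-\psi_1^2)$, and
$\psi_1\bar\psi_2$. In our basis this means that
\begin{equation}
\vartheta=\Psi^*\begin{pmatrix}0&i\,d\bar z\\i\,dz&0\end{pmatrix}\Psi,
\label{spin}
\end{equation}
where the star is the Hermitian conjugation. The spinor solves $\D\psi=0$
with $U=\frac12He^\alpha$ or $U=\frac12(H-i)e^\alpha$, respectively. By the
uniqueness noted in the proof, this $U$ is the potential of Proposition
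\ref{weier}, and $E=E^\vee$ is the spin bundle of the surface.

For tori the multipliers in \cite{T00} are computed in the frame
$\sqrt{dz}$. They differ from ours by the factor
$\varepsilon:H_1(M)\to\{\pm1\}$ which describes the spin structure.

\section{The Floquet spectrum at large multipliers}

In sections 3 and 4 we assume that $g\geq2$ and $\deg E=g-1$.

\subsection{Quasimomenta and the zero potential}

We identify $H^1(M,\C)=H^{1,0}\oplus H^{0,1}$ with the space of harmonic
forms $\omega=a+b$. Let $\Lambda$ be the lattice of real harmonic forms with
periods in $2\pi\Z$. Every multiplier is
$\mu(\gamma)=\exp\int_\gamma\omega$, where $\omega$ is unique modulo
$i\Lambda$. The substitution $\psi=\varphi\exp\int\omega$ shows that $\mu$
lies in the spectrum exactly when the operator
$$
P_U(\omega)=\begin{pmatrix}\db+b&-\bar U\\U&\partial+a\end{pmatrix}
$$
has a kernel on sections of $E\oplus\bar E$ over $M$. Denote the set of such
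$\omega$ by $Q(U)$. It is invariant under translations by $i\Lambda$.

By the Riemann--Roch theorem, $P_U(\omega)$ has index zero. Its transpose is
the operator $-P_{\bar U}(-\omega)$ of the dual triple. Hence we have

\begin{lemma}
\label{dual}
The passage to the dual triple replaces $Q(U)$ by $-Q(U)$.
\end{lemma}

For $\xi\in\Lambda$ let $\xi'$ be its $(1,0)$-part. The function
$\chi_\xi=\exp(i\int\xi)$ is single-valued on $M$ and $|\chi_\xi|=1$.
Conjugating $P_U(\omega+i\xi')$ by ${\rm diag}(1,\chi_\xi)$, we obtain
$P_{\chi_\xi U}(\omega)$. Therefore
\begin{equation}
Q(U)-i\xi'=Q(\chi_\xi U).
\label{shift}
\end{equation}

Let $\Theta\subset H^{0,1}$ be the set of those $b$ for which $\db+b$ has a
kernel on $E$. It is the preimage of the theta divisor
$W_{g-1}\subset{\rm Pic}^{g-1}(M)$ under the covering $b\mapsto(E,\db+b)$.
For the zero potential we get the hypersurface
\begin{equation}
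Q(0)=(H^{1,0}+\Theta)\cup(\bar\Theta+H^{0,1}).
\label{vacuum}
\end{equation}

\subsection{Reduction to a finite determinant}

We say that sets $X_m$ converge to $X$ if each point of $X$ is the limit of
a sequence $x_m\in X_m$, and all accumulation points of all sequences
$x_m\in X_m$ belong to $X$. By the Hurwitz theorem, if holomorphic functions
on a connected domain converge locally uniformly to a function which is not
identically zero, then their zero sets converge to its zero set.

\begin{proposition}
\label{limit}
If $\xi_m\in\Lambda$ and $\xi_m\to\infty$, then the sets $Q(U)-i\xi_m'$
converge to $Q(0)$.
\end{proposition}

{\sl Proof.} Put $\chi_m=\chi_{\xi_m}$ and
$$
\U_m=\begin{pmatrix}0&-\bar\chi_m\bar U\\\chi_mU&0\end{pmatrix}.
$$
First we show that $\int\chi_mv\to0$ for all $v\in L_1$. Passing to
subsequences, we may assume that $\xi_m/\|\xi_m\|$ converges. The limit is a
nonzero real harmonic form and has finitely many zeros. If $v$ is smooth and
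vanishes near these zeros, then an integration by parts gives
$\int\chi_mv=O(\|\xi_m\|^{-1})$, and such $v$ are dense in $L_1$. It follows
that $\U_m\to0$ in the weak operator topology on $L_2$.

Fix $\omega_0$ and let $l=\dim\ker P_0(\omega_0)$. Both diagonal entries of
$P_0(\omega_0)$ have index zero. So we can add to $P_0(\omega_0)$ a diagonal
operator $IJ$ which makes it invertible, where $J:L_2\to\C^l$ is given by
integration against smooth sections and $I$ maps $\C^l$ to smooth sections.
On a small closed ball around $\omega_0$ the operator
$$
G=G(\omega)=(P_0(\omega)+IJ)^{-1}
$$
is defined and diagonal. By ellipticity, $G$ and its transpose are
holomorphic families of bounded operators $W^k\to W^{k+1}$ between the
$L_2$-Sobolev spaces, $k\geq0$.

In particular, $G$ is compact on $L_2$, and hence $\|G\U_mG\|\to0$ uniformly
on the ball. Then also $\|(G\U_m)^2\|\to0$. For large $m$ the series
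\begin{equation}
G_m=\sum_{k\geq0}(-G\U_m)^kG
\label{neumann}
\end{equation}
therefore converges and inverts $P_0(\omega)+\U_m+IJ$, and $G_m\to G$ in
norm, uniformly on the ball. Consider the holomorphic $l\times l$ matrices
$$
\E_m=1-JG_mI,\qquad \E=1-JGI.
$$
The equation $(P_0+\U_m)\varphi=0$ is equivalent to $\varphi=G_mIJ\varphi$,
so $J$ maps its solutions isomorphically onto $\ker\E_m$. By (\ref{shift}),
the set $Q(U)-i\xi_m'$ is given in the ball by $\det\E_m=0$. In the same way
$Q(0)$ is given by $\det\E=0$. (For $l=0$ both determinants equal $1$.)
Since $\E_m\to\E$ and $Q(0)$ has no interior points, the Hurwitz theorem
applies. \qed

\subsection{Oscillatory integrals}

Let $\eta=\eta(z)dz$ be a holomorphic differential with simple zeros, let
$Z$ be the set of these $2g-2$ zeros, and put $\tau=\eta+\bar\eta$. By the
Dirichlet approximation theorem there are real numbers $R_m\to\infty$ such
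that $R_m\int_\gamma\tau\to0$ modulo $2\pi$ for all $\gamma$ from a basis of
$H_1(M,Z;\Z)$. Hence there are harmonic forms $\epsilon_m\to0$ with
\begin{equation}
\xi_m=R_m\tau+\epsilon_m\in\Lambda.
\label{xi}
\end{equation}
Normalize $\chi_m=\chi_{\xi_m}$ to be $1$ at one point of $Z$. Then
$\chi_m\to1$ at all points of $Z$.

Near a point of $Z$ a primitive of $\tau$ is
${\rm Re}(\eta_z(0)z^2)+O(|z|^3)$. Its Hessian has the eigenvalues
$\pm2|\eta_z(0)|$. The stationary phase formula gives
\begin{equation}
R_m\int\chi_m^{\pm1}v\ \longrightarrow\
\pi\sum_{p\in Z}\frac{v}{|\eta_z|}(p),
\label{phase}
\end{equation}
uniformly for $v$ in bounded subsets of $C^\infty(K\bar K)$. The summands do
not depend on the local parameter.

We also need an estimate of the kind used in \cite[section 2]{GuT}.

\begin{lemma}
\label{estimate}
Let $v$ and $f$ be sections of two line bundles whose product is $K\bar K$.
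Then
$$
\Big|\int\chi_m^{\pm1}vf\Big|\leq CR_m^{-3/4}\|v\|_{C^1}\|f\|_{W^1}.
$$
\end{lemma}

{\sl Proof.} Fix a metric on $M$ and let $\rho$ be the distance to $Z$.
Assume that both norms equal $1$, so that $\|f\|_{L_4}\leq C$. Put
$\delta=R_m^{-1/2}$. Split the integral by a cutoff function which equals
$1$ for $\rho\leq\delta$, vanishes for $\rho\geq2\delta$, and has gradient
$O(\delta^{-1})$. By the H\"older inequality, the part near $Z$ is
$O(\delta^{3/2})$.

In the other part we use the vector field $X=\tau^\sharp/|\tau|^2$. It
satisfies $|X|\leq C/\rho$, $|\nabla X|\leq C/\rho^2$, and
$iR_m\chi_m=X\chi_m-i\epsilon_m(X)\chi_m$. After an integration by parts,
this part is bounded by
$$
\frac C{R_m}\int_{\rho>\delta}
\Big(\frac{|\nabla f|}\rho+\frac{|f|}{\rho^2}\Big)
\leq\frac C{R_m}\big(|\log\delta|^{1/2}+\delta^{-1/2}\big).
$$
Both contributions are $O(R_m^{-3/4})$. \qed

\subsection{The sizes of the handles}

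Call an effective divisor $D$ of degree $g-1$ {\it regular} if $h^0(D)=1$.
Then $|K-D|$ consists of one divisor $D^*$, which is also regular. Choose
$b\in H^{0,1}$ with $(E,\db+b)\cong{\cal O}(D)$. There are nonzero sections
$s$ of $E$ and $t$ of $E^\vee$, unique up to constant factors, such that
$$
(\db+b)s=0,\qquad(\db-b)t=0.
$$
Their zero divisors are $D$ and $D^*$, respectively.

Let $D_1$ be a second regular divisor, with the corresponding
$b_1,s_1,t_1$. Given $\eta$, $D$, and $D_1$, put
\begin{equation}
{\cal I}(U)=
\Big(\sum_{p\in Z}\frac{Us\bar t_1}{|\eta_z|}(p)\Big)
\Big(\sum_{p\in Z}\frac{\bar Ut\bar s_1}{|\eta_z|}(p)\Big).
\label{inv}
\end{equation}
At $\omega_0=\bar b_1+b$ the two sheets of (\ref{vacuum}) cross. The number
${\cal I}(U)$ measures how this crossing is opened in $Q(U)-i\xi_m'$.

\begin{proposition}
\label{handle}
Let $U$ and $V$ be two potentials on the same bundle $E$. If $Q(U)=Q(V)$,
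then ${\cal I}(U)={\cal I}(V)$ for all $\eta$, $D$, $D_1$ as above.
\end{proposition}

{\sl Proof.} We apply the reduction of 3.2 at $\omega_0=\bar b_1+b$ to the
sequence (\ref{xi}). Here $l=2$. Take
$$
J\varphi=\Big(\int\varphi_1v,\int\varphi_2\bar v_1\Big),\qquad
I(c_1,c_2)=(c_1u,c_2\bar u_1),
$$
where the smooth sections $u,v,u_1,v_1$ satisfy
$\int sv=\int tu=\int s_1v_1=\int t_1u_1=1$. If
$(P_0(\omega_0)+IJ)\varphi=f$, then pairing with $t$ and $\bar t_1$ gives
$J\varphi=(\int tf_1,\int\bar t_1f_2)$. For $f=0$ this forces $\varphi=0$,
so the operator is invertible. Moreover, at $\omega_0$
\begin{equation}
GI(c_1,c_2)=(c_1s,c_2\bar s_1),\qquad
JGf=\Big(\int tf_1,\int\bar t_1f_2\Big).
\label{GI}
\end{equation}
The products $st$ and $s_1t_1$ are nonzero holomorphic differentials. Choose
$\beta,\beta_1\in H^{0,1}$ with $\int st\beta=\int s_1t_1\beta_1=1$ and
restrict everything to the plane
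$$
\omega=\omega_0+w_1\beta+w_2\bar\beta_1,\qquad w=(w_1,w_2)\in\C^2.
$$

1) {\sl The diagonal of $\E_m$.} Since $d\E=JG\,(dP_0)\,GI$, the formulas
(\ref{GI}) give $\E(w)={\rm diag}(w_1,w_2)+O(|w|^2)$. Let $A_m(w)\in\C^2$ be
the diagonal of $\E_m(w)$. We know that $\E_m\to\E$ near $w=0$, together
with all derivatives. By the inverse function theorem there are points
$p_m\to0$ such that $A_m(p_m)=0$, and $dA_m(p_m)$ tends to the identity.

2) {\sl The off-diagonal entries.} They come from the odd terms of
(\ref{neumann}), and so the off-diagonal part of $\E_m$ is
$$
JG\U_mGI+(JG\U_mG)\Big(\U_m\sum_{k\geq0}(G\U_m)^{2k}\Big)(G\U_mGI).
$$
The middle factor of the second term is bounded on $L_2$ uniformly in $m$.
The operators $JG$ and $GI$ are given by sections which are bounded in
$C^\infty$. By Lemma \ref{estimate}, the first factor and the transpose of
the third one are $O(R_m^{-3/4})$. Thus the second term is $O(R_m^{-3/2})$.

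To the first term we apply (\ref{phase}). It follows that the off-diagonal
entries of $R_m\E_m$ are uniformly bounded near $w=0$. By the Cauchy
estimates, so are their derivatives. By (\ref{GI}), at $w=0$ the first term
has the entries $-\int\bar\chi_m\bar Ut\bar s_1$ and
$\int\chi_mUs\bar t_1$. Together with 1), this shows that $F_m=\det\E_m$
satisfies
\begin{equation}
R_m^2F_m(p_m+w/R_m)\ \longrightarrow\ w_1w_2+\pi^2{\cal I}(U)
\label{conic}
\end{equation}
locally uniformly on $\C^2$. Let $\Gamma$ be the conic on which the
right-hand side vanishes.

3) {\sl Comparison of the potentials.} Let $\widetilde F_m$,
$\widetilde A_m$, $\widetilde p_m$ be the same objects for $V$. By
assumption, $F_m$ and $\widetilde F_m$ have the same zeros. We claim that
$R_md_m$ is bounded, where $d_m=|p_m-\widetilde p_m|$.

Otherwise, along a subsequence, $R_md_m\to\infty$ and
$(p_m-\widetilde p_m)/d_m$ tends to a unit vector $(c_1,c_2)$. Then
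$\widetilde A_m(p_m)/d_m\to(c_1,c_2)$. The product of the off-diagonal
entries is $O(R_m^{-2})$ together with its derivatives, and therefore
$d\widetilde F_m(p_m)/d_m\to c_2dw_1+c_1dw_2$. The second derivatives of
$\widetilde F_m$ are bounded, so Taylor's formula gives
$$
\frac{R_m}{d_m}\big(\widetilde F_m(p_m+w/R_m)-\widetilde F_m(p_m)\big)
\ \longrightarrow\ c_2w_1+c_1w_2
$$
locally uniformly. By (\ref{conic}), every point of $\Gamma$ is a limit of
points $w$ at which $F_m(p_m+w/R_m)=0$, and hence
$\widetilde F_m(p_m+w/R_m)=0$. So $c_2w_1+c_1w_2$ is constant on $\Gamma$.
This is impossible, since $\Gamma$ is not contained in a line.

Thus we may assume that $R_m(p_m-\widetilde p_m)$ converges to some
$(c_1,c_2)\in\C^2$. Applying (\ref{conic}) to both potentials, we see that
the polynomials
$$
w_1w_2+\pi^2{\cal I}(U)\quad\mbox{and}\quad
(w_1+c_1)(w_2+c_2)+\pi^2{\cal I}(V)
$$
have the same zeros. They have no multiple factors and have the same leading
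term, so they are equal. Hence $c_1=c_2=0$ and ${\cal I}(U)={\cal I}(V)$.
\qed

\section{Reconstruction of the operator from the spectrum}

\subsection{The conformal structure and the bundle}

We use three classical facts. The theta divisor is not invariant under any
nonzero translation. Its Gauss map, which assigns to a smooth point the
tangent hyperplane, has dense image \cite[4.4]{BL}. Finally, the Torelli
theorem holds in the following form \cite[\S12]{Mi}: if an isomorphism
$\sigma:H_1(M_1)\to H_1(M_2)$ preserves the intersection form and
identifies the spaces $H^{1,0}$, then $\sigma$ or $-\sigma$ is induced by a
biholomorphic map.

\begin{proposition}
\label{hodge}
Let $\sigma:H_1(M_1)\to H_1(M_2)$ preserve the intersection form and
identify the spectra of $(M_1,E_1,U_1)$ and $(M_2,E_2,U_2)$. Then $\sigma$
or $-\sigma$ is induced by a biholomorphic map. If $\sigma$ is induced by a
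biholomorphic map $\phi$, then $\phi^*E_2\cong E_1$.
\end{proposition}

{\sl Proof.} Identify the cohomology of the two surfaces by $\sigma$. The
triples then have the same $\Lambda$ and the same set $Q=Q(U_1)=Q(U_2)$. Let
$\xi^{(j)}$ be the $(1,0)$-part of a class $\xi$ on $M_j$.

The classes $i\xi^{(2)}+i\lambda$ with $\xi,\lambda\in\Lambda$ form a
lattice of full rank in the complex cohomology. Fix a nonzero
$\zeta\in\Lambda$. By the Dirichlet theorem there are integers
$k_m\to\infty$ and $\xi_m,\lambda_m\in\Lambda$ such that
$$
ik_m\zeta^{(1)}=i\xi_m^{(2)}+i\lambda_m+o(1).
$$
The real part of the left-hand side tends to infinity, so $\xi_m\to\infty$.
The sets $Q-ik_m\zeta^{(1)}$ and $Q-i\xi_m^{(2)}$ differ by translations
which tend to zero. By Proposition \ref{limit}, the hypersurfaces
(\ref{vacuum}) of the two triples coincide.

Consider all linear functionals which vanish on the tangent hyperplane to
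(\ref{vacuum}) at some smooth point. Each of them annihilates $H^{1,0}$ or
$H^{0,1}$. Since the Gauss map of $\Theta$ has dense image, they are dense
in the union of the two annihilators. Therefore the hypersurface determines
the unordered pair $\{H^{1,0},H^{0,1}\}$. The subspace $H^{1,0}$ is singled
out by the inequality $i\int_M\omega\wedge\bar\omega>0$, which is preserved
by $\sigma$. So the Torelli theorem applies.

If $\sigma$ is induced by $\phi$, we identify the surfaces by $\phi$. The
set $\Theta=\{b\in H^{0,1}:H^{1,0}+b\subset Q(0)\}$ is the same for both
bundles. Hence $W_{g-1}$ is invariant under the translation by
$E_2E_1^{-1}$, and this bundle is trivial. \qed

\subsection{The potential on a non-hyperelliptic surface}

\begin{proposition}
\label{nonhyp}
Let $M$ be non-hyperelliptic and let $U$ and $V$ be potentials on $E$ with
$Q(U)=Q(V)$. Then $V=cU$ for a constant $c$ with $|c|=1$.
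\end{proposition}

{\sl Proof.} Here $g\geq3$. By the general position theorem
\cite[Ch.~III, \S1]{ACGH}, a generic holomorphic differential $\eta$ has
simple zeros, any $g-1$ of which are linearly independent on the canonical
curve. By the Riemann--Roch theorem, any $g-1$ of them form a regular
divisor.

Let $p$ and $p'$ be two different zeros of such a differential. Write its
divisor as $p+p'+A+B$ with $\deg A=\deg B=g-2$, and take
$$
D=p'+A,\quad D^*=p+B,\qquad D_1=p+A,\quad D_1^*=p'+B.
$$
On $Z$ the section $s\bar t_1$ is nonzero exactly at $p$, and $t\bar s_1$ is
nonzero exactly at $p'$. Proposition \ref{handle} gives
\begin{equation}
U(p)\bar U(p')=V(p)\bar V(p').
\label{pair}
\end{equation}
Since $g\geq3$, any two points of $M$ are zeros of some nonzero holomorphic
differential, and generic differentials close to it have zeros close to
these points. By continuity, (\ref{pair}) holds on all of $M\times M$.
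Taking $p=p'$ we get $|U|=|V|$. If $U\not\equiv0$, it remains to fix a point
$p'$ with $U(p')\neq0$. \qed

\subsection{The potential on a hyperelliptic surface}

Let $\iota$ be the hyperelliptic involution. It acts as $-1$ on $H_1(M)$.
The divisors of holomorphic differentials are the sums of $g-1$ divisors of
the form $p+\iota p$. An effective divisor $D$ of degree $g-1$ is regular
exactly when it contains no $p+\iota p$, and then $D^*=\iota D$.

Since $\deg E=g-1$, we have $E\otimes\iota^*E\cong K$. Fix an isomorphism
$\iota^*E^\vee\cong E$; it induces an isomorphism $\iota^*E\cong E^\vee$.
The pullback of the dual triple by $\iota$ now takes the form
$(M,E,U^\dagger)$, where
$$
U^\dagger=\iota^*\bar U,\qquad |U^\dagger|^2=\iota^*|U|^2.
$$
Applying $\iota^*$ twice multiplies the sections of $E$ and of $E^\vee$ by
one and the same constant. Its square is $1$, because $EE^\vee=K$. Therefore
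$U^{\dagger\dagger}=U$.

\begin{proposition}
\label{hyp}
Let $M$ be hyperelliptic and let $U$ and $V$ be potentials on $E$ with
$Q(U)=Q(V)$. If $g\geq3$, then $V=cU$ or $V=cU^\dagger$ for a constant $c$
with $|c|=1$. If $g=2$, then
$$
VV^\dagger=UU^\dagger,\qquad|V|^2+|V^\dagger|^2=|U|^2+|U^\dagger|^2.
$$
\end{proposition}

{\sl Proof.} We have $\iota^*b=-b$ and $\iota^*b_1=-b_1$. Hence $\iota^*t$
is proportional to $s$, and $\iota^*s_1$ is proportional to $t_1$. The set
$Z$ and the quantity $|\eta_z|$ are $\iota$-invariant. Put
$\kappa=s\bar t_1/|\eta_z|$ on $Z$. Substituting $\iota p$ for $p$ in the
second factor of (\ref{inv}), we find that ${\cal I}(U)$ equals
$(\sum\kappa U)(\sum\kappa U^\dagger)$ up to a nonzero factor independent of
$U$. Let
$$
B_U(p,p')=U(p)U^\dagger(p')+U^\dagger(p)U(p'),\qquad B=B_U-B_V.
$$
Proposition \ref{handle} now says that
\begin{equation}
\sum_{p,p'\in Z}\kappa(p)\kappa(p')B(p,p')=0.
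\label{quadr}
\end{equation}
Here $\kappa$ is nonzero exactly at those points of $Z$ which lie neither in
$D$ nor in $D_1^*$, and $D$, $D_1^*$ are arbitrary regular divisors.

Take points $p_1,\dots,p_{g-1}$ such that all $p_j$ and $\iota p_j$ are
different, and let $\eta$ vanish at them. Put $D=\sum\iota p_j$. For
$D_1^*=\iota p_1+\sum_{j\geq2}p_j$ the support of $\kappa$ is $\{p_1\}$, and
(\ref{quadr}) gives $B(p_1,p_1)=0$. By continuity $B$ vanishes on the
diagonal, that is, $VV^\dagger=UU^\dagger$.

Let $g\geq3$. For $D_1^*=\iota p_1+\iota p_2+\sum_{j\geq3}p_j$ the support
of $\kappa$ is $\{p_1,p_2\}$, and (\ref{quadr}) gives $B(p_1,p_2)=0$. By
continuity $B\equiv0$. This means that $U\cdot U^\dagger=V\cdot V^\dagger$
in the symmetric algebra of the linear span of $U,U^\dagger,V,V^\dagger$.
This algebra is a polynomial ring. By unique factorization, either $U=V=0$,
or $U\neq0$ and $V$ equals $cU$ or $cU^\dagger$. In the latter case
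$V\cdot V^\dagger=|c|^2U\cdot U^\dagger$, and so $|c|=1$.

Let $g=2$. Take instead for $D=D_1^*$ a point outside
$Z=\{p_1,\iota p_1\}$. Then (\ref{quadr}) gives $B(p_1,\iota p_1)=0$. Since
$\iota^*U^\dagger=\bar U$ and $\iota^*U=\overline{U^\dagger}$, we have
$B_U(p,\iota p)=|U|^2(p)+|U^\dagger|^2(p)$, and the second identity follows
by continuity. \qed

\subsection{The Torelli theorem}

\begin{theorem}
\label{torelli}
Let $(M_j,E_j,U_j)$, $j=1,2$, be triples of genus $g\geq2$ with
$\deg E_j=g-1$, and let $\sigma:H_1(M_1)\to H_1(M_2)$ be an isomorphism
preserving the intersection form.

1) Let $g\geq3$. Then $\sigma$ identifies the spectra if and only if
$\sigma$ is induced by an isomorphism of the first triple onto the second
one, or $-\sigma$ is induced by an isomorphism of the dual of the first
triple onto the second one.

2) Let $g=2$ and let $\sigma$ identify the spectra. Then $\sigma$ is induced
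by a biholomorphic map. If the surfaces are identified by this map, then
$E_1\cong E_2$, and at every point the unordered pairs
$\{|U_j|^2,\iota^*|U_j|^2\}$, $j=1,2$, coincide.

In both cases isospectral triples have the same value of $\int|U|^2$.
\end{theorem}

{\sl Proof.} The sufficiency in 1) follows from Lemma \ref{dual}.

Conversely, let $\sigma$ identify the spectra. By Proposition \ref{hodge},
$\sigma$ or $-\sigma$ is induced by a biholomorphic map. We may assume that
it is $\sigma$. Indeed, in the hyperelliptic case we can compose the map
with $\iota$. In the other case we can replace the first triple by its dual
and $\sigma$ by $-\sigma$, which only interchanges the two alternatives in
1). By the same proposition we may now put $M_1=M_2$, $E_1=E_2$, and
$\sigma=1$.

For $g\geq3$ we apply Propositions \ref{nonhyp} and \ref{hyp}. The case
$U_2=cU_1$ gives the first alternative. The case $U_2=cU_1^\dagger$ gives
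the second one, with the isomorphism covering $\iota$. For $g=2$,
Proposition \ref{hyp} shows that the sum and the product of $|U_j|^2$ and
$\iota^*|U_j|^2$ do not depend on $j$. The last statement is obtained by
integration. \qed

\begin{corollary}
Two closed oriented surfaces of genus $g\geq3$ in $\R^3$ are isospectral if
and only if there is a biholomorphic map between them which preserves the
spin structure and takes $He^\alpha|dz|$ to $\pm He^\alpha|dz|$.

For any $g\geq2$, isospectral surfaces in $\R^4$ with trivial normal
bundles, in particular surfaces in $\R^3$ or $S^3$, have the same value of
the Willmore functional $\int|{\bf H}|^2e^{2\alpha}$.
\end{corollary}

{\sl Proof.} The triple of a surface in $\R^3$ is its own dual. A
holomorphic isomorphism of spin bundles becomes an isomorphism of spin
structures after multiplication by a constant. So two such triples are
isomorphic exactly when the spin structures correspond and $U_2=cU_1$ with
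$|c|=1$. The potentials are real and not identically zero, whence $c=\pm1$.
The second statement follows from Theorem \ref{torelli} and Proposition
\ref{weier}. \qed

\section{The spectra and conformal transformations}

\subsection{The action of the M\"obius group}

We return to the matrix functions of 2.2. Consider the operations
\begin{equation}
h\mapsto AhB+C,\qquad h\mapsto h_q=(h-q)^{-1},
\label{moves}
\end{equation}
where $A,B,C,q$ are constant matrices and $A$, $B$, $h-q$ are invertible.
All conformal maps that we need are composed of them:

1) the reflection of $\R^n$ in the hyperplane orthogonal to a unit vector
$v$ is $x\mapsto vxv$, so all similarities are operations of the first kind;

2) the inversion $x\mapsto(x-q)/|x-q|^2$ is $x\mapsto-(x-q)^{-1}$;

3) the maps $h\mapsto e^{te_j}he^{te_j}$ generate the rotations of $S^n$;

4) the inverse stereographic projection $\R^n\to S^n$ and the standard
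conformal map of the unit ball onto ${\cal H}^n$ are
$$
\frac{|x|^2-1+2x}{1+|x|^2}=1-2(x+1)^{-1},\qquad
\frac{i(1+|x|^2)+2x}{1-|x|^2}=2(x-i)^{-1}-i.
$$
By these two maps we regard $S^n$ and ${\cal H}^n$ as domains in
$\bar\R^n=\R^n\cup\{\infty\}$.

Since ${\cal F}_\mu(AhB+C)=B^{-1}{\cal F}_\mu(h)$, operations of the first
kind preserve the spectrum in every genus.

Let $H^k_\mu$ be the de Rham cohomology of forms with a multiplier
$\mu\neq1$. We have $H^0_\mu=0$ and, by the Poincar\'e duality, $H^2_\mu=0$.
The Euler characteristic then gives
\begin{equation}
\dim H^1_\mu=2g-2.
\label{h1}
\end{equation}
Denote by ${\cal Z}_\mu(h)$ the space of $\C^N$-valued $1$-forms $\theta$
with the multiplier $\mu$ such that both $\theta$ and $h\theta$ are closed.
Square brackets will denote classes in $H^1_\mu\otimes\C^N$. The following
lemma is a matrix version of the Moutard transformation from \cite{T15,MT}.

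\begin{lemma}
\label{moutard}
For $\mu\neq1$ there are isomorphisms
\begin{align*}
{\cal F}_\mu(h)&\cong\{\theta\in{\cal Z}_\mu(h):[\theta]=0\},\\
{\cal F}_\mu(h_q)&\cong\{\theta\in{\cal Z}_\mu(h):[(h-q)\theta]=0\}.
\end{align*}
\end{lemma}

{\sl Proof.} The equation (\ref{wedge}) says that $h\,du$ is closed. As
$H^0_\mu=0$, the map $u\mapsto du$ gives the first isomorphism. Next,
$\theta\mapsto(h-q)\theta$ maps ${\cal Z}_\mu(h)$ isomorphically onto
${\cal Z}_\mu(h_q)$, the inverse being the multiplication by $h_q$. The
second isomorphism is now the first one applied to $h_q$. \qed

On a torus both cohomological conditions are empty. This is the existence of
a primitive with the same multiplier, which is used in \cite{GT}. For
$g\geq2$ they are two different conditions, and here the proof for tori
breaks down.

\subsection{Tori in space forms}

\begin{theorem}
\label{tori}
Let each of $X$ and $X'$ be one of the spaces $\R^n$, $S^n$, ${\cal H}^n$,
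$n\geq3$. Let $h$ be a torus immersed into $X$, and let $T$ be a M\"obius
transformation of $\bar\R^n$ which maps it into $X'$. Then $h$ and
$T\circ h$ have the same spectrum, and
$\dim{\cal F}_\mu(h)=\dim{\cal F}_\mu(T\circ h)$ for all $\mu\neq1$.
\end{theorem}

{\sl Proof.} By (\ref{h1}) and Lemma \ref{moutard}, for $g=1$ and
$\mu\neq1$ both ${\cal F}_\mu(h)$ and ${\cal F}_\mu(h_q)$ are isomorphic to
${\cal Z}_\mu(h)$. The point $\mu=1$ belongs to every spectrum. So both
operations (\ref{moves}) preserve the spectrum and these dimensions.

A torus in $S^n$ can be rotated so that it misses the pole. By 3) and 4) of
5.1, each of our tori is therefore related by the operations (\ref{moves})
to a M\"obius equivalent torus in $\R^n$. The two Euclidean tori differ by a
similarity, or by an inversion followed by a similarity, and we apply 1) and
2). \qed

For $\R^3$ and $S^3$ the theorem also holds in the normalization of
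\cite{T00}, because the factor $\varepsilon$ does not change. Indeed,
similarities, inversions, rotations of $S^3$, and the stereographic
projection replace the form (\ref{spin}) by $\pm k^*\vartheta k$ with a
single-valued function $k:M\to\HH\setminus\{0\}$. For an inversion
$k=(h-q)^{-1}$, and for the map $\R^3\to S^3$ we have
$k=\sqrt2\,(h+1)^{-1}$. So $\Psi$ is replaced by $\Psi k$ or $e_3\Psi k$,
and its monodromy stays the same.

For $n\geq4$ we do not claim that the spectrum of every torus is a curve.
The equality of dimensions in Theorem \ref{tori} holds regardless of that.

\subsection{Surfaces of higher genus}

\begin{theorem}
\label{higher}
Let $h:M\to\HH=\R^4$ be a conformally immersed closed surface of genus
$g\geq2$ with trivial normal bundle, and let $q$ range over
$\HH\setminus h(M)$.

1) The inverted surface $h_q$ is isospectral to $h$ for only finitely many
$q$.

2) If $h$ lies in $\R^3$ and $M$ is not hyperelliptic, then the spectra of
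$h_q$ and $h$ are different for all $q$. In particular, a M\"obius
transformation of $\bar\R^3$ which maps the surface into $\R^3$ preserves
its spectrum if and only if it is a similarity, and the stereographic
preimage of $h$ in $S^3$ has a different spectrum.

3) If $h$ lies in $\R^3$, $M$ is hyperelliptic, and $g\geq3$, then the
spectra of $h_q$ and $h$ coincide for at most one $q\in\R^3$.
\end{theorem}

{\sl Proof.} The map $h_q$ is again a conformal immersion of $M$ with
trivial normal bundle. Let $U_q$ be its potential. By Proposition
\ref{weier} and the Gauss equation, $8(|U|^2+\alpha_{z\bar z})\,dx\,dy$ is
the squared norm of the trace-free second fundamental form times the area
form. This density is conformally invariant. The inversion replaces $\alpha$
by $\alpha-\log|h-q|^2$, and therefore
\begin{equation}
|U_q|^2=|U|^2+\partial\db\log|h-q|^2.
\label{density}
\end{equation}

The surface lies in at most one hypersphere or hyperplane of $\R^4$, since
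otherwise it would be an unbranched covering of a two-sphere. Harmonic
functions on $M$ are constant, and so (\ref{density}) has two consequences.

(a) If $|U_q|^2\equiv|U|^2$, then the surface lies in a hypersphere centered
at $q$. For a surface in $\R^3$ this is impossible.

(b) If $|U_q|^2\equiv|U_{q'}|^2$ and $q\neq q'$, then $|h-q|/|h-q'|$ is
constant. So the surface lies in a hypersphere or hyperplane with respect to
which $q$ and $q'$ are symmetric. Thus the map $q\mapsto|U_q|^2$ is at most
two-to-one. If $h$ lies in $\R^3$, it is injective on $\R^3\setminus h(M)$.

Suppose that the spectra of $h_q$ and $h$ coincide. By Proposition
\ref{hodge} the two bundles are isomorphic. In the case 2), Proposition
\ref{nonhyp} gives $|U_q|^2=|U|^2$, which contradicts (a). The remaining
claims of 2) follow from 5.1. In the case 3), Proposition \ref{hyp} and (a)
give $|U_q|^2=\iota^*|U|^2$, and by (b) there is at most one such
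$q\in\R^3$.

It remains to prove 1). By (\ref{density}), for every $p\in M$ the
expression
$$
|h(p)-q|^4\,|h(p)-q'|^4\,\big(|U_q|^2(p)-|U_{q'}|^2(p)\big)
$$
is a polynomial of degree at most $8$ in $(q,q')\in\R^8$. These polynomials
span a finite-dimensional space. Hence there are points $p_1,\dots,p_k$ such
that $|U_q|^2\equiv|U_{q'}|^2$ as soon as these densities agree at all
$p_j$.

If $h_q$ is isospectral to $h$, then by Theorem \ref{torelli} each
$|U_q|^2(p_j)$ is one of the values $(\phi^*|U|^2)(p_j)$, where $\phi$ runs
over the automorphism group of $M$. This group is finite. So only finitely
many densities $|U_q|^2$ can occur and, by (b), only finitely many $q$. \qed

The exceptional center in 3) does occur. Take an embedded surface of genus
$g$ which is invariant under a half-turn whose axis meets it in $2g+2$
points. The half-turn induces the hyperelliptic involution. Apply an
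inversion centered off the surface and off the axis. The resulting surface
$h$ satisfies $T\circ h=h\circ\iota$ for a M\"obius transformation $T$ which
is not a similarity. The spectrum of $h\circ\iota$ is obtained from that of
$h$ by $\mu\mapsto\mu^{-1}$, and so, by Lemma \ref{dual}, the two spectra
coincide.

\end{document}
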